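\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\diam}{diam}

\title{Sensitive instances of the Constraint Satisfaction Problem:\\ arbitrary algebras and all levels of consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the Constraint Satisfaction Problem is sensitive if each tuple in each constraint is part of a solution. Barto, Kozik, Tan and Valeriote proved that all $(k,k+1)$-consistent instances over a variety are sensitive exactly when the variety has a near unanimity term of arity $k+2$.

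We show that local near unanimity operations of this arity suffice, with no idempotency assumption. This proves their conjecture on $\omega$-categorical templates.

For varieties we treat $(k,l)$-consistency for all $1<k<l$. The largest arity of a near unanimity term that guarantees sensitivity is $l+1+\max(k-3,0)(\lfloor l/k\rfloor-1)$, and such a term is also necessary precisely when $l<2k$. Finally, for $2\le j\le k$, all $(k,k+1)$-consistent tuples on $j$ variables extend to solutions exactly when there is a near unanimity term of arity $2k+2-j$. The results on varieties rest on a new loop lemma for relations of any arity on infinite algebras.
\end{abstract}

\section{Introduction}

A local consistency algorithm deletes a tuple from an instance of the Constraint Satisfaction Problem (CSP) when a small set of variables shows that the tuple is in no solution. In the best case every useless tuple is deleted. Barto, Kozik, Tan and Valeriote~\cite{BKTV} called the resulting instances sensitive. They tied sensitivity to the following operations, which had long been used to pass from local to global solutions~\cite{BP,Bergman,FV}.

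\begin{definition}
An operation $t$ of arity $N\ge3$ on $A$ is \emph{near unanimity on} $F\subseteq A$ if $t(a,\dots,a,b,a,\dots,a)=a$ for all $a,b\in F$ and all positions of $b$. An algebra has \emph{local near unanimity term operations} of arity $N$ if, for every finite subset $F$, some $N$-ary term operation is near unanimity on $F$. A variety has a \emph{near unanimity term} if a single term is near unanimity on all its members.
\end{definition}

We present our results first for single algebras and templates, and then for varieties.

\subsection{CSP viewpoint}

\begin{definition}
Let $1<k<l$. Consider an instance $\I$ with a finite set $V$ of at least $k$ variables, domains $A_x$, and one constraint $R_S\subseteq\prod_{x\in S}A_x$ for each $k$-element set $S\subseteq V$. It is a \emph{$(k,l)$-instance} if, whenever $S\subseteq W\subseteq V$ and $|W|\le l$, every tuple of $R_S$ extends to a solution of the restriction $\I_{|W}$.

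For $|S|<k$ we then let $R_S$ be the projection to $S$ of the constraint on any $k$-element superset; the choice does not matter. For $1\le j\le k$, the instance is \emph{$j$-sensitive} if every tuple of every $R_S$ with $|S|=j$ extends to a solution. \emph{Sensitive} means $k$-sensitive.
\end{definition}

An instance is \emph{over} a class of algebras if its domains belong to the class and its constraints are subuniverses of the corresponding products.

It is shown in~\cite{BKTV} that an \emph{idempotent} algebra $\alg A$ has local near unanimity term operations of arity $k+2$ if and only if all $(k,k+1)$-instances over $\alg A^2$ are sensitive. The proof uses a loop lemma that fails without idempotency. Our first theorem removes this hypothesis.

\begin{theorem}\label{thm:local}
Let $\alg A$ be any algebra and $k>1$. The following are equivalent:
\begin{enumerate}
\item $\alg A$ has local near unanimity term operations of arity $k+2$;
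\item every $(k,k+1)$-instance over the finite powers of $\alg A$ is sensitive.
\end{enumerate}
\end{theorem}

The square of $\alg A$ would not suffice here, by the S\l upecki example in~\cite[Section~2]{BKTV}.

Idempotency is a real restriction for $\omega$-categorical templates. There, bounded strict width is characterized by \emph{oligopotent quasi-near unanimity} polymorphisms~\cite{BD}. These are polymorphisms $q$ such that $q(a,\dots,b,\dots,a)=q(a,\dots,a)$ for all positions of $b$, and $a\mapsto q(a,\dots,a)$ agrees with an automorphism on each finite set. The following was conjectured in~\cite[Section~6]{BKTV}.

\begin{corollary}\label{cor:conj}
Suppose that an $\omega$-categorical template has relations of arity at most $k$, where $k>1$, and an oligopotent quasi-near unanimity polymorphism of arity $k+2$. Then enforcing $(k,k+1)$-consistency makes each of its instances sensitive.
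\end{corollary}

Later work bounds the consistency needed to decide solvability for particular families of such templates; see~\cite{Wrona,NP}. We know of no earlier proof of the conjecture.

\subsection{Algebraic viewpoint}

Bergman asked when a system of $k$-fold projections comes from a subalgebra of a product, that is, when an instance is sensitive. He proved the following.

\begin{theorem}[\cite{Bergman}; see also {\cite[Appendix A]{BKTV}}]\label{thm:bergman}
If a variety has a near unanimity term of arity $k+1$, then every partial solution, on at least $k$ variables, of a $(k,k+1)$-instance over it extends to a solution.
\end{theorem}

The main theorem of~\cite{BKTV} says that sensitivity of all $(k,k+1)$-instances over a variety is equivalent to a near unanimity term of arity $k+2$. This is the case $l=k+1$ of our next result. Put
\[
\nu(k,l)=l+1+\max(k-3,0)\bigl(\lfloor l/k\rfloor-1\bigr).
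\]
Thus $\nu(k,l)=l+1$ if $l<2k$ or $k\le3$, while for example $\nu(4,8)=10$.

\begin{theorem}\label{thm:kl}
Let $1<k<l$.
\begin{enumerate}
\item If a variety has a near unanimity term of arity $\nu(k,l)$, then every $(k,l)$-instance over it is sensitive.
\item Some finitely generated variety with a near unanimity term of arity $\nu(k,l)+1$ has a $(k,l)$-instance that is not sensitive.
\item If $l<2k$, then all $(k,l)$-instances over a variety are sensitive if and only if it has a near unanimity term of arity $l+1$.
\item If $l\ge2k$, then there is a variety without any near unanimity term over which all $(k,l)$-instances are sensitive.
\end{enumerate}
\end{theorem}

The authors of~\cite{BKTV} also asked for natural conditions between bounded width and sensitivity. Shorter tuples provide a scale of such conditions.

\begin{theorem}\label{thm:j}
Let $k>1$ and let $\V$ be a variety.
\begin{enumerate}
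\item For $2\le j\le k$, all $(k,k+1)$-instances over $\V$ are $j$-sensitive if and only if $\V$ has a near unanimity term of arity $2k+2-j$.
\item If $\V$ has a near unanimity term of any arity, then all $(k,k+1)$-instances over $\V$ are $1$-sensitive.
\end{enumerate}
\end{theorem}

No finiteness is assumed. In particular, a $(2,3)$-instance with nonempty constraints over any variety with a near unanimity term has a solution. For finite algebras this is a special case of the bounded width theorem~\cite{BK}.

\subsection{Structure of the paper}

Section~\ref{sec:details} introduces patterns and pins. Section~\ref{sec:nu} derives near unanimity operations from sensitivity, and Section~\ref{sec:sharp} shows that the arity $\nu(k,l)$ cannot be raised. Section~\ref{sec:loop} proves the loop lemma. Section~\ref{sec:sens} proves the sensitivity statements, and Section~\ref{sec:concl} concludes. Corollary~\ref{cor:conj} needs only Sections~\ref{sec:details} and~\ref{sec:local}.

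\section{Details of the CSP viewpoint}\label{sec:details}

Let $\I$ be a $(k,l)$-instance, and hence a $(k,k+1)$-instance. If one constraint is empty then all are, so we assume that none is. We replace each $A_x$ by $R_{\{x\}}$. The following notion is adapted from~\cite{BKTV}.

\begin{definition}
A \emph{pattern} consists of finitely many \emph{vertices}, a \emph{label} $\lambda(p)\in V$ for each vertex $p$, and a finite list of \emph{edges}, which are nonempty sets of at most $k$ vertices. An \emph{assignment} $\alpha$ gives vertices $p$ values in $A_{\lambda(p)}$. It \emph{satisfies} a set $E$ of at most $k$ vertices if some $r\in R_{\lambda(E)}$ has $\alpha(p)=r(\lambda(p))$ for all $p\in E$. It is \emph{consistent on} $U$ if it satisfies all subsets of $U$ of size at most $k$. A \emph{realization} is an assignment of all vertices that satisfies all edges.
\end{definition}

Consistency of $\I$ will be used in the following form.
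\begin{quote}
(E) If $E\subseteq U$, $|E|\le k$ and $|U|\le l$, then every assignment of $E$ that satisfies $E$ extends to an assignment consistent on $U$.
\end{quote}

In a \emph{rooted pattern} some vertices are \emph{roots}, the others are \emph{inner}, and every edge contains an inner vertex. A \emph{pin} is a pair $(x,E)$, where $x$ is a root in the edge $E$. To \emph{delete} this pin is to remove $x$ from $E$. The \emph{neighbours} of a set $C$ of vertices are the vertices outside $C$ that share an edge with a member of $C$.

We say that $\I$ has \emph{local near unanimity polymorphisms} of arity $N$ if, for any finite sets $F_x\subseteq A_x$, there are $N$-ary operations $t_x$ on $A_x$ that jointly preserve the constraints and are near unanimity on $F_x$. The next lemma is the Baker--Pixley argument~\cite{BP}, applied to pins as in~\cite[Section~5]{BKTV}.

\begin{lemma}\label{lem:pins}
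Suppose that $\I$ has local near unanimity polymorphisms of arity $N$. Let $\alpha$ be an assignment of the roots of a rooted pattern $H$. If $\alpha$ extends to a realization of each pattern obtained from $H$ by deleting all but at most $N-1$ pins, then it extends to a realization of $H$.
\end{lemma}

\begin{proof}
We use induction on the number of pins, and may assume there are $N$ distinct pins $(x_i,E_i)$. By induction, $\alpha$ extends to a realization $\beta_i$ of $H$ with the $i$th of them deleted. Changing the value of $\beta_i$ at $x_i$ to a suitable $c_i$ makes it satisfy $E_i$.

Take polymorphisms that are near unanimity on the values of $\alpha$ and the $c_i$. Give each inner vertex $p$ the value $t_{\lambda(p)}(\beta_1(p),\dots,\beta_N(p))$. For each edge $E$ we have $N$ assignments satisfying $E$, namely the $\beta_i$, changed as above when $E=E_i$. At each root $x\in E$, all but at most one of them take the value $\alpha(x)$. Applying the polymorphisms to them shows that $E$ is satisfied.
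\end{proof}

A pattern is a \emph{forest} if the incidence graph of its vertices and edges is acyclic. A rooted pattern is a \emph{pinned forest} if the incidence graph of its \emph{inner} vertices and edges is acyclic, and a \emph{pinned tree} if this graph is a tree.

Suppose that in a pinned tree each inner vertex $u$ lies in $\deg u\ge2$ edges and each edge has size at least $2$. Attach each pin to its edge as a new leaf. We obtain a tree $\Theta$ whose leaves are exactly the pins, so
\begin{equation}\label{eq:count}
\text{number of pins}=2+\sum_{u\text{ inner}}(\deg u-2)+\sum_E(|E|-2).
\end{equation}

\section{Constructing near unanimity operations}\label{sec:nu}

For $R\le\alg C^N$, let $R^*$ consist of the tuples that agree with some member of $R$ on each set of $N-1$ coordinates. It is a subuniverse containing $R$. The case $n=2$ of the following construction is in~\cite[Section~3]{BKTV}.

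\begin{proposition}\label{prop:nu}
Let $2\le n\le k$, and let $(j,l)$ be either $(k,k+n-1)$ or $(k+2-n,k+1)$. If all $(k,l)$-instances over the finite powers of $\alg C$ are $j$-sensitive, then $R=R^*$ for every $R\le\alg C^{k+n}$.
\end{proposition}

\begin{proof}
Take a bipartite graph with sides $O$ and $U$, where $|U|=n$. In the first case it is the cycle of length $2n$, and in the second it is $K_{2,n}$. It has $2n$ edges, and $U$ is its only vertex cover of size at most $n$ that does not contain $O$.

Let $Z$ be a set of $k-n$ further elements. Index the $k+n$ coordinates by the edges of the graph and the elements of $Z$. The variables are $V=O\cup U\cup Z$, so $|V|=l+1$. A vertex of the graph \emph{sees} its incident edges, and an element of $Z$ sees itself. The domain of a variable is the power of $\alg C$ indexed by the coordinates it sees. Thus each $c\in C^{k+n}$ defines an evaluation $\bar c$ of $V$.

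Put $S_0=U\cup Z$ and $X=O\cup Z$, so that $|S_0|=k$ and $|X|=j$. Define
\[
R_{S_0}=\{\bar c_{|S_0}:c\in R\},\qquad R_S=\{\bar c_{|S}:c\in R^*\}\quad(|S|=k,\ S\ne S_0).
\]
Let $|W|\le l$. If $S_0\not\subseteq W$, then every $\bar c$ with $c\in R^*$ solves $\I_{|W}$. If $S_0\subseteq W$, then $W$ misses a vertex of $O$. By the vertex cover property, each $k$-element $S\subseteq W$ other than $S_0$ fails to see some coordinate. So all tuples in the constraints of $\I_{|W}$ come from members of $R$, and these give solutions of $\I$. Hence $\I$ is a $(k,l)$-instance.

Let $c\in R^*$. Then $\bar c_{|X}\in R_X$ extends to a solution. Adjacent vertices of the graph lie in a common constraint, so their values agree on the coordinate they both see. The solution therefore equals $\bar c$ on $S_0$. As $S_0$ sees all coordinates, $c\in R$.
\end{proof}

\begin{proof}[Proof of the implications from sensitivity in Theorems~\ref{thm:local}, \ref{thm:kl}(3) and~\ref{thm:j}(1)]
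Take $n=2$, $n=l+1-k$ and $n=k+2-j$, respectively. For a variety, let $\alg C$ be its free algebra on generators $\mathbf x,\mathbf y$. For an algebra $\alg A$ and a finite $F\subseteq A$, let $\alg C=\alg A^{F\times F}$ and let $\mathbf x,\mathbf y$ be the two projections.

Let $R\le\alg C^{k+n}$ be generated by the tuples with one entry $\mathbf y$ and all other entries $\mathbf x$. Then $(\mathbf x,\dots,\mathbf x)\in R^*=R$. A term producing this tuple from the generators is near unanimity in the variety, or on $F$.
\end{proof}

The condition $n\le k$ is not an artefact of this construction.

\begin{example}[Proof of Theorem~\ref{thm:kl}(4)]\label{ex:near}
Let $\V$ be generated by $\alg D=(\{0,1\},\,x\wedge(y\vee z))$. This algebra preserves $\{0,1\}^N\setminus\{(1,\dots,1)\}$ for every $N$, so it has no near unanimity term. It has the J\'onsson terms $x$, $x\wedge(y\vee z)$, $x\wedge z$, $z\wedge(x\vee y)$, $z$. By J\'onsson's lemma~\cite{Jonsson}, every member of $\V$ embeds in a power of $\alg D$.

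For a subuniverse $R$ of such a power, let $\hat R$ be the sublattice it generates. If $r\in R$ and $s\in\hat R$, then $r\wedge s\in R$. This follows by induction on a lattice term for $s$, since $R$ is closed under meets and $r\wedge(s\vee s')=r\wedge((r\wedge s)\vee(r\wedge s'))$.

Let $\I$ be a $(k,l)$-instance over $\V$ with $l\ge2k$, and let $a\in R_X$, where $|X|=k$. The sets $\hat R_S$ form a $(k,l)$-instance $\hat\I$ over lattices, since a lattice term can be applied to local solutions of $\I$. For each $k$-element $S$, extend $a$ to a solution of $\I_{|X\cup S}$. Lattices have near unanimity terms of all arities, so by Theorem~\ref{thm:bergman} this extends further to a solution $s_S$ of $\hat\I$.

The meet $s$ of all the $s_S$ solves $\hat\I$ and extends $a$. Each $s_{|S}$ belongs to $\hat R_S$ and lies below $(s_S)_{|S}\in R_S$, so it belongs to $R_S$. Thus $s$ solves $\I$.
\end{example}

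\section{Instances that are not sensitive}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:kl}(2). Put $m=\nu(k,l)$. For $c\ge1$ let $\alg B_c=(\{0,1\},t_c)$, where $t_c$ has arity $m+1$ and returns $1$ exactly when at most $c$ arguments are $0$. The variety $\V$ generated by $\alg B_1,\dots,\alg B_{m-1}$ has a near unanimity term of arity $m+1$.

The algebra $\alg B_1$ preserves $\{0,1\}^m\setminus\{(1,\dots,1)\}$, so $\V$ has no such term of arity $m$. For $l<2k$ the result now follows from Section~\ref{sec:nu}. We assume $l\ge2k$ and put $n=l+1-k>k$. The next lemma is purely combinatorial, and labels play no role in it.

\begin{lemma}\label{lem:tree}
There is a pinned tree with $k$ roots, $n$ inner vertices and $m$ pins such that
\begin{enumerate}
\item every root has a pin, every inner vertex lies in at least two edges, and every edge has size at least two;
\item every nonempty connected proper subset of the inner vertices has at least $k+1$ neighbours.
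\end{enumerate}
\end{lemma}

\begin{proof}
Call the roots $x_1,\dots,x_k$. For $k=2$, take a path of $n$ inner vertices, join each of them to $x_1$, and join both ends to $x_2$. There are $n+2=m$ pins, and both conditions are clear.

Let $k\ge3$ and $q=\lceil n/k\rceil\ge2$. Split the inner vertices into groups $G_1,\dots,G_q$, all of size $k$ except that $|G_q|=s\le k$. Take the following edges:
\begin{itemize}
\item $E_i=G_i$ for $i<q$, and $E_q=G_q\cup\{x_{s+1},\dots,x_k\}$;
\item a \emph{link} $\{u_i,v_{i+1},x_1\}$ for each $i<q$, where $u_i,v_i\in G_i$ are distinct whenever both are defined;
\item in each group, listing the vertices not in a link as $w_1,w_2,\dots$, the triples $\{w_h,x_h,x_{h+1}\}$.
\end{itemize}
Every inner vertex lies in one $E_i$ and in one of the other $n-q+1$ edges, which we call its triple. The triples meeting $G_1$ contain all the roots, so condition 1 holds. By~\eqref{eq:count}, the number of pins is $2+q(k-2)+n-q+1=m$.

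Let $C$ be as in condition 2, and let $i$ be the largest index with $C\cap G_i\ne\emptyset$. For $w\in G_i$, let $e_w$ be the triple of $w$ with $w$ removed. These pairs are disjoint from $E_i$ and are the edges of an acyclic graph. Hence
\[
D=(E_i\setminus C)\cup\bigcup_{w\in C\cap G_i}e_w
\]
has at least $k+1$ elements. All of them are neighbours of $C$, unless $u_{i-1}\in D\cap C$.

In that case consider the connected set $G_1\cup\dots\cup G_{i-1}$, whose only element in $D$ is $u_{i-1}$. If this set is not contained in $C$, it contains a neighbour of $C$, which can replace $u_{i-1}$ in $D$. Otherwise $G_1\subseteq C$. Then all $k$ roots are neighbours of $C$, and so is some inner vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kl}(2)]
Take the vertices of this pinned tree as variables, and let $X$ be the set of roots. Hang the tree $\Theta$ from an edge $E_0$, so that every other edge has an inner vertex as its parent. Each root $x$ carries one bit $z_x$. Each inner vertex carries one bit $z_E$ for each of its child edges $E$. The value of a variable is the tuple of its bits. Put $z_{E_0}=0$.

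The \emph{premises} of an edge $E$ are the bits of its members other than its parent. The \emph{clause} of $E$ says that if all premises are $1$, then $z_E=1$.

Give $z_x$ weight $1$, and give $z_E$ the sum of the weights of the premises of $E$. This is the number of pins below $E$ in $\Theta$. It is $m$ for $E_0$, and lies between $1$ and $m-1$ for the other edges. Let a bit of weight $c$ range over $\alg B_c$, so that all domains belong to $\V$.

Every clause is preserved. Indeed, take $m+1$ tuples satisfying it. Each zero of $z_E$ is accompanied by a zero of a premise. If no premise has more zeros than its weight, then neither has $z_E$; for $E_0$ this is impossible. Thus the set $\Sigma$ of evaluations satisfying all clauses is a subuniverse.

Let $R_X=\{0,1\}^X$, and let $R_S$ be the projection of $\Sigma$ for every other $k$-element set $S$. A solution of this instance satisfies all clauses, since each edge lies in some $S\ne X$. If all roots have value $1$, the clauses successively force all $z_E$ to be $1$, contradicting $z_{E_0}=0$. So the instance is not sensitive.

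It remains to show that it is a $(k,l)$-instance. For an edge $E$, let $s_E$ set $z_{E'}=0$ for the edges $E'$ on the path from $E$ to $E_0$, ends included, and set all other bits to $1$. It violates only the clause of $E$. If we change to $0$ the bits of any set of roots that meets $E$, we get a member of $\Sigma$. Consequently every tuple of every constraint extends to a solution, apart from the all-ones tuple of $R_X$.

Let $X\subseteq W$ and $|W|\le l$. Choose an inner vertex $u\notin W$ and an edge $E\ni u$. We show that $s_E$ solves $\I_{|W}$. Let $S\subseteq W$ have size $k$, with $S\ne X$. Let $C$ be the component of $u$ among the inner vertices outside $S$. By Lemma~\ref{lem:tree}, $C$ has a neighbour $x\notin S$, which must be a root.

Take an edge $E'\ni x$ that meets $C$. The evaluations $s_E$ and $s_{E'}$ differ only at inner vertices on the path from $E$ to $E'$, and these lie in $C$. Changing $z_x$ to $0$ in $s_{E'}$ therefore gives a member of $\Sigma$ that agrees with $s_E$ on $S$.
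\end{proof}

\section{A new loop lemma}\label{sec:loop}

Let $t$ be an $N$-ary operation, $N\ge2$, and let $R\subseteq T$ be sets closed under $t$. We say that $R$ \emph{absorbs} $T$ if $t$ returns an element of $R$ whenever all its arguments are in $T$ and at most one is outside $R$. An \emph{$r$-forest} is a finite set of $r$-tuples, each consisting of distinct nodes, whose node--tuple incidence graph is acyclic.

\begin{theorem}\label{thm:loop}
Let $t$ be an idempotent operation on $A$, and let $R\subseteq T\subseteq A^r$ be closed under $t$. Suppose that $R$ absorbs $T$ and that $T$ contains all constant tuples. Let $\Gamma$ be the graph on $A$ in which $a,a'$ are adjacent if $\{a,a'\}^r\subseteq T$.

Suppose that some component $K$ of $\Gamma$ has the following property: the nodes of every $r$-forest can be mapped to $K$ so that each of its tuples is sent into $R$. Then $R$ contains a constant tuple.
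\end{theorem}

The infinite loop lemmata of~\cite{Olsak17,BKTV} concern binary relations. We borrow from Ol\v s\'ak's local loop lemma~\cite{Olsak19} the idea of substituting into an iterate of $t$, indexed by words, and using idempotency to shift the words. Here the positions in a word are elements of a free group. Step 2 is a standard separation of scales, of the kind used by G\'acs~\cite{Gacs}.

\begin{proof}
The case $r=1$ is trivial. Let $G$ be the free group on $g_2,\dots,g_r$, and put $g_1=1$. Let $d$ be its left-invariant word metric. Fix a left-invariant linear order on $G$, which exists by~\cite{Neumann}.

For $\gamma\in G$ put $e_\gamma=(\gamma g_1,\dots,\gamma g_r)$. The incidence graph of these tuples is a locally finite tree: contracting each $e_\gamma$ onto the node $\gamma$ gives the Cayley tree. For $M\subseteq G$, call a map $G\to A$ \emph{good for $M$} if it sends every $e_\gamma$ into $T$, and sends $e_\gamma$ into $R$ when $\gamma\in M$. Fix $b\in K$.

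\smallskip\noindent\emph{Step 1: finite sets.}
Every nonempty finite $C\subseteq G$ has a good map $\psi_C$ that equals $b$ outside a finite set. To see this, take a finite connected set of tuples containing all $e_\gamma$ with $\gamma\in C$, and map it to $K$ using the hypothesis. Then proceed outwards. Each new tuple has exactly one node that already has a value, say $a$. Give its other nodes the value $b$ if $a=b$, and otherwise a $\Gamma$-neighbour of $a$ that is closer to $b$.

No nontrivial translation fixes a nonempty finite subset of $G$, since it would fix the largest element. So we can choose these maps with $\psi_{\gamma C}(\gamma\delta)=\psi_C(\delta)$. Up to translation there are finitely many sets of each diameter. Hence there is a nondecreasing $h\colon\mathbb N\to\mathbb N$ with $h(s)>s$ such that
\begin{equation}\label{eq:far}
\psi_C(e_\gamma)=(b,\dots,b)\quad\text{whenever }d(\gamma,C)>h(\diam C).
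\end{equation}

\smallskip\noindent\emph{Step 2: sparse sets.}
Put $s_0=0$, $s_{i+1}=s_i+2h(2s_i)$ and $L=s_{N-1}$. Call $M\subseteq G$ \emph{sparse} if every ball of radius $L$ contains fewer than $N$ of its points. A \emph{cluster} of $M$ is a nonempty $C\subseteq M$ with $\diam C\le2L$ and $d(C,M\setminus C)>2h(\diam C)$.

Each point $\gamma$ of a sparse set $M$ lies in a cluster. Indeed, one of the $N-1$ annuli $\{\delta:s_i<d(\gamma,\delta)\le s_{i+1}\}$, $0\le i\le N-2$, misses $M$. The points of $M$ within distance $s_i$ of $\gamma$ then form a cluster.

If two clusters meet, then one of larger or equal diameter contains the other, because $h(s)>s$. So the maximal clusters partition $M$. Distinct maximal clusters $C,C'$ satisfy $d(C,C')>h(\diam C)+h(\diam C')$. Thus each $\gamma\in G$ is within distance $h(\diam C)$ of at most one maximal cluster $C$.

Define $\Psi_M(\delta)=\psi_C(\delta)$ if some maximal cluster $C$ has $\psi_C(\delta)\ne b$, and $\Psi_M(\delta)=b$ otherwise. By~\eqref{eq:far}, this is well defined and good for $M$. Moreover, $\Psi_{\gamma M}(\gamma\delta)=\Psi_M(\delta)$. The value $\Psi_M(1)$ depends only on the part of $M$ in a fixed ball, since being a maximal cluster is decided within a bounded distance.

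\smallskip\noindent\emph{Step 3: sparse sets from words.}
For each $N$-element subset $Z$ of the ball of radius $L$ around $1$, choose $\delta_Z\in G$ so that the sets $Z^{-1}\delta_Z$ are pairwise disjoint. Let $D$ be their union. Choose $c\colon D\to[N]$ that is bijective on each of them. For $w\in[N]^G$ put
\[
M(w)=\{\gamma\in G: w(\gamma\delta)\ne c(\delta)\text{ for all }\delta\in D\}.
\]
This set is sparse. For if $\gamma Z\subseteq M(w)$, then $w(\gamma\delta_Z)\ne c(z^{-1}\delta_Z)$ for all $z\in Z$, which excludes all $N$ values.

Put $f_\gamma(w)=\Psi_{M(w)}(\gamma)$. The function $f_1$ depends on finitely many coordinates of $w$. The function $f_\gamma$ is obtained from $f_1$ by renaming each coordinate $\delta$ to $\gamma\delta$.

\smallskip\noindent\emph{Step 4: the constant tuple.}
Suppose that a function $f$ on $[N]^G$ depends only on the coordinates $\delta_1<\dots<\delta_p$. Label the leaves of the complete $N$-ary tree of depth $p$ by the values of $f$, with the $i$th branching choosing $w(\delta_i)$. Apply $t$ at all internal nodes, and call the result $t^*(f)$.

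By idempotency, adding coordinates on which $f$ does not depend leaves $t^*(f)$ unchanged. Since translations preserve the order, all $t^*(f_\gamma)$ are equal. Therefore $t^*(F)$ is a constant tuple, where $F=(f_{g_1},\dots,f_{g_r})$.

Compute $t^*(F)$ using a finite set of coordinates that contains $D$, and extend $c$ arbitrarily to that set. All values of $F$ lie in $T$, so all nodes of the tree have values in $T$. Call a node \emph{clean} if the choices leading to it differ from $c$ at every coordinate. A clean leaf has $1\in M(w)$, so its value is in $R$. A clean internal node has $N-1$ clean children. By absorption and induction, every clean node has its value in $R$. In particular $t^*(F)\in R$.
\end{proof}

\section{Consistent instances are sensitive}\label{sec:sens}

\subsection{Without idempotency}\label{sec:local}

We fix the inner vertices of a pattern one at a time. The point is to choose each value so that the next application of Lemma~\ref{lem:pins} succeeds.

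\begin{theorem}\label{thm:pattern}
Let $\I$ be a $(k,k+1)$-instance with local near unanimity polymorphisms of arity $k+2$. Let $H$ be a rooted pattern whose set $X$ of roots has size at most $k$. Then every assignment $\alpha$ of $X$ that satisfies $X$ extends to a realization of $H$.
\end{theorem}

\begin{proof}
We use induction on the number $n$ of inner vertices, the case $n=0$ being trivial. Roots without pins play no role. So the induction hypothesis applies to any pattern with $n-1$ inner vertices in which at most $k$ roots have pins, provided that the assignment satisfies the set of these roots.

Fix an inner vertex $u$. Form $H_0$ from $H$ by removing the edges contained in $X\cup\{u\}$ and making $u$ a root. Let $\mathcal E$ be the list of edges of $H_0$ containing $u$. For $E\in\mathcal E$, form $H_E$ from $H_0$ by deleting all pins of $u$ except $(u,E)$. These patterns have $n-1$ inner vertices.

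\begin{claim}
Some extension $\beta$ of $\alpha$ to $X\cup\{u\}$ is consistent on this set and extends to a realization of $H_E$ for every $E\in\mathcal E$.
\end{claim}

Take one copy of each $H_E$, with the copies sharing only $X\cup\{u\}$. Add as edges all subsets of $X\cup\{u\}$ that contain $u$ and have size at most $k$. Regard the result as a pattern $H'$ with roots $X$. The claim says that $\alpha$ extends to a realization of $H'$. By Lemma~\ref{lem:pins}, it suffices to show this after deleting all but at most $k+1$ pins of $H'$.

Suppose first that every copy retains at most $k-1$ of these pins. Use (E) to extend $\alpha$ consistently to $u$. Counting $u$ as a root, each copy has at most $k$ roots with pins. So each copy can be realized by induction.

Otherwise, the copy of some $H_E$ retains at least $k$ pins. At most one retained pin lies outside this copy. Let $x\in X$ be its root, or any member of $X$ if there is no such pin. In $H_E$, remove the vertex $u$ and replace the edge $E$ by $(E\setminus\{u\})\cup\{x\}$. This pattern has roots $X$ and $n-1$ inner vertices, so $\alpha$ extends to a realization of it.

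Since $|E\cup\{x\}|\le k+1$, property (E) gives a value for $u$ that satisfies both $E$ and $\{x,u\}$. This realizes $H_E$. It also satisfies the added edges, which are now subsets of $\{x,u\}$. In every other copy only $x$ and $u$ have pins, so that copy can be realized by induction. The claim is proved.

\smallskip
The assignment $\beta$ satisfies the edges removed from $H$. It remains to extend it to $H_0$, and by Lemma~\ref{lem:pins} we may keep at most $k+1$ pins of $H_0$. If exactly one of them is at $u$, say $(u,E)$, we use the realization of $H_E$. If none is at $u$, or at least two are, then at most $k$ roots have pins, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of ``1 implies 2'' in Theorem~\ref{thm:local}, and of Corollary~\ref{cor:conj}]
An instance over the finite powers of $\alg A$ has local near unanimity polymorphisms of arity $k+2$. Given a tuple of $R_X$, apply Theorem~\ref{thm:pattern} to the pattern with vertex set $V$, roots $X$, and all other $k$-element sets as edges.

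For the corollary, let $q$ be the given polymorphism and $F$ a finite set. Take an automorphism $g$ with $g(a)=q(a,\dots,a)$ on $F$. Then $g^{-1}\circ q$ is a polymorphism that is near unanimity on $F$. The consistency algorithm outputs a $(k,k+1)$-instance whose constraints are preserved by all polymorphisms of the template, so the theorem applies.
\end{proof}

\subsection{From forests to solutions}

For varieties we can reduce sensitivity to forests, whatever the arity of the near unanimity term. Over finite domains, absorption arguments of this kind appear in~\cite{BKW,Kozik}. They rely on finiteness, which we replace by Theorem~\ref{thm:loop} and compactness.

\begin{theorem}\label{thm:forest}
Let $\I$ be a $(k,k+1)$-instance over a variety with a near unanimity term $t$. Let $X\subseteq V$ and $a\in\prod_{y\in X}A_y$. Suppose that every forest has a realization in which, for each $y\in X$, all vertices labelled $y$ have the value $a(y)$. Then $a$ extends to a solution.
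\end{theorem}

\begin{proof}
We keep $t$ as the only operation. The hypotheses and the conclusion are expressed by first-order sentences about the domains, the constraints, $t$ and $a$. Passing to a nonprincipal ultrapower over $\mathbb N$, we may assume that this structure is $\aleph_1$-saturated~\cite[Theorem 6.1.1]{CK}. This means that a countable, finitely satisfiable set of first-order conditions with parameters is satisfiable.

A \emph{restriction} is a family $B=(B_y)_{y\in V}$, where $B_y$ is a subuniverse that absorbs $A_y$ and is definable with parameters. It is \emph{viable} if every forest has a realization \emph{in $B$}, that is, with each vertex labelled $y$ taking a value in $B_y$. Singletons are absorbing. So $B_y=\{a(y)\}$ for $y\in X$, and $B_y=A_y$ otherwise, is a viable restriction.

We show that any one set $B_x$ can be shrunk to a singleton while keeping viability. Doing this for all variables gives a solution, because a single edge is a forest.

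Fix $x$, and call vertices labelled $x$ \emph{$x$-vertices}. Write $R_{xy}\subseteq A_x\times A_y$ for $R_{\{x,y\}}$, with $R_{xx}$ the equality relation. Put
\[
\tau_y=\{(c,c'):(c,e),(c',e)\in R_{xy}\text{ for some }e\}.
\]
This is a reflexive symmetric subuniverse of $\alg A_x^2$. For $x\in W\subseteq V$, let $\sigma_W$ be the composition of the $\tau_y$, $y\in W$, in some order. Its transitive closure $\theta_W$ is the congruence generated by these $\tau_y$.

\begin{claim}
Suppose that $B$ is viable and $B_x^2\subseteq\theta_{W\cup\{y\}}$ for all $y\notin W$. Then, for some $b\in A_x$, replacing $B_x$ by $\{c\in B_x:(c,b)\in\sigma_W\}$ gives a viable restriction.
\end{claim}

The new set is definable. It is an absorbing subuniverse because $\sigma_W$ is reflexive and $t$ is near unanimity, and it lies in one $\theta_W$-class. We can therefore apply the claim to all $W\ni x$ in order of decreasing size. The last set is $W=\{x\}$, where $\sigma_W$ is equality, and we obtain a singleton. It remains to prove the claim. Write $\sigma=\sigma_W$.

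\smallskip\noindent\emph{Step 1: setting up the loop lemma.}
For a forest $P$, let $\alg Q$ be the algebra of pairs $(c,\rho)$ such that $c\in A_x$, $\rho$ realizes $P$, and $(c,\rho(p))\in R_{x\lambda(p)}$ for all vertices $p$. In such a pair, all $x$-vertices have value $c$.

For any vertex $p$ and any $(c,e)\in R_{x\lambda(p)}$, there is $(c,\rho)\in Q$ with $\rho(p)=e$. To see this, add an auxiliary $x$-vertex $o$ with value $c$, and build $\rho$ edge by edge, starting at $p$. Each new edge $E$ has at most one vertex already assigned, so (E) applies to $E\cup\{o\}$.

Let $Y$ be a nonempty set of $x$-vertices of $P$. Let $T\le\alg A_x^Y$ consist of the tuples $(c_p)_{p\in Y}$ for which some realization $\rho$ of $P$ has $(\rho(p),c_p)\in\sigma$ for all $p\in Y$. Define $R$ in the same way using realizations in $B$. Then $R$ absorbs $T$.

Let $\Gamma$ be the graph defined from $T$ in Theorem~\ref{thm:loop}. Using $(c,\rho)\in Q$, we see that $\{c,c'\}^Y\subseteq T$ whenever $(c,c')\in\tau_y$ with $y\in W$. So $T$ contains all constant tuples, and each $\theta_W$-class lies in one component of $\Gamma$.

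Given a $|Y|$-forest, replace each of its tuples by a copy of $P$ attached along $Y$. The result is a forest. A realization of it in $B$ sends every original tuple into $R$, as $\sigma$ is reflexive. Theorem~\ref{thm:loop} thus gives the following.
\begin{quote}
(L) Suppose that $K\subseteq A_x$ lies in one component of $\Gamma$, and that every forest has a realization in $B$ whose $x$-vertices take values in $K$. Then there are $b\in A_x$ and a realization $\rho$ of $P$ in $B$ with $(\rho(p),b)\in\sigma$ for all $p\in Y$.
\end{quote}

\smallskip\noindent\emph{Step 2: moving into one $\theta_W$-class.}
Among the vertices of $P$ with labels in $W$, join two if they share an edge, and call the resulting components \emph{blocks}. Let $Y$ contain one $x$-vertex from each block that has one. We show that $B_x$ lies in one component of $\Gamma$.

Let $\hat\theta$ be the preimage of $\theta_W$ under the first projection of $\alg Q$. Let $\eta_p$ be the kernel of $(c,\rho)\mapsto\rho(p)$. By Step 1, every pair in $\tau_{\lambda(p)}$ lifts to a pair in $\eta_p$. So $\hat\theta\vee\eta_p$ contains the preimage of $\theta_{W\cup\{\lambda(p)\}}$. An algebra with a near unanimity term has a distributive congruence lattice~\cite{Mitschke}. By the hypothesis of the claim, any two members of $Q$ with first coordinates in $B_x$ are therefore related by
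\[
\bigwedge_{\lambda(p)\notin W}(\hat\theta\vee\eta_p)=\hat\theta\vee\bigwedge_{\lambda(p)\notin W}\eta_p .
\]
A step in $\hat\theta$ keeps the first coordinate in the same component of $\Gamma$. For a step of the other kind, let $(c,\rho),(c',\rho')\in Q$ agree on all vertices with labels outside $W$. Each edge meets at most one block. We may thus choose between $\rho$ and $\rho'$ independently on each block and still have a realization. This gives $\{c,c'\}^Y\subseteq T$, as required.

Now (L), with $K=B_x$, provides $b$ and $\rho$. Let $p_0$ be any $x$-vertex, and take a path $p_0,\dots,p_s$ in its block with $p_s\in Y$. By (E), for each $i<s$ there is $c_i\in A_x$ with $(c_i,\rho(p))\in R_{x\lambda(p)}$ for both $p=p_i$ and $p=p_{i+1}$. If $s>0$, then $c_0=\rho(p_0)$, $c_{s-1}=\rho(p_s)$, and $(c_{i-1},c_i)\in\tau_{\lambda(p_i)}$ for $0<i<s$. In all cases $(\rho(p_0),b)$ lies in the relational power $\sigma^{s+1}$.

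List the forests having an $x$-vertex as $P_1,P_2,\dots$, up to isomorphism. Let $\varphi_i(b)$ say that $P_i$ has a realization in $B$ in which the values of all $x$-vertices are related to $b$ by $\sigma^{|P_i|}$, where $|P_i|$ is the number of vertices. Applying the above to the disjoint union of $P_1,\dots,P_n$ shows that $\varphi_1,\dots,\varphi_n$ can be satisfied together. By saturation, some $b_0$ satisfies all $\varphi_i$. So every forest has a realization in $B$ whose $x$-vertices take values in the $\theta_W$-class of $b_0$.

\smallskip\noindent\emph{Step 3: bounding the distance.}
Apply (L) again. This time $K$ is the $\theta_W$-class of $b_0$, the forest $P$ is the disjoint union of $P_1,\dots,P_n$, and $Y$ is the set of all its $x$-vertices. We obtain $b$ such that each of $P_1,\dots,P_n$ has a realization in $B$ with all $x$-vertices $\sigma$-related to $b$. By saturation, one $b$ works for all $n$. This proves the claim.
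\end{proof}

\subsection{Counting pins}

For $n\ge1$ put
\[
\mu(n)=n+k+\max(k-3,0)\bigl(\lceil n/k\rceil-1\bigr).
\]
This function is increasing. We have $\mu(l+1-k)=\nu(k,l)$, and $\mu(k+2-j)=2k+2-j$ for $2\le j\le k$.

\begin{lemma}\label{lem:count}
Let $\I$ be a $(k,l)$-instance. Consider a pinned forest with $m$ pins and a set $X$ of $j\le k$ roots. Suppose that $\alpha$ satisfies $X$ but does not extend to a realization. Then $j\ge2$ and $m\ge\mu(l+1-j)$.
\end{lemma}

\begin{proof}
Among the pinned forests with roots $X$ and at most $m$ pins to which $\alpha$ does not extend, choose one with the least number $n$ of inner vertices. It is a pinned tree. We discard edges of size one, which impose no condition. By (E), $n+j>l$.

Every inner vertex $u$ has at least $k+1$ neighbours. Otherwise, remove $u$ and replace the edges through $u$ by a single edge consisting of its neighbours, omitting that edge if it lies in $X$. The result is a pinned forest with no more pins, so $\alpha$ extends to it by minimality. Then (E) supplies a value for $u$, a contradiction. In particular $\deg u\ge2$, so~\eqref{eq:count} applies.

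Some inner vertex lies in at most one edge that contains another inner vertex; take the end of a longest path. It has at most $k-1+j$ neighbours, so $j\ge2$.

Give an inner vertex $u$ the weight $\deg u-2$, and an edge $E$ the weight $|E|-2$. All weights are nonnegative. The \emph{star} of $u$ consists of $u$ and the edges through it. Its total weight is
\[
\sum_{E\ni u}(|E|-1)-2\ge k-1 .
\]
Put $q=\lceil n/k\rceil$ if $k\ge3$, and $q=1$ if $k=2$. Working along the tree, colour the inner vertices with $k$ colours so that vertices sharing an edge have different colours. Choose a set $J$ of $q$ vertices of one colour. Their stars are disjoint. Hang $\Theta$ from some $u_0\in J$.

To each inner vertex $u\notin J$ we associate a node of $\Theta$ of weight at least $1$. If $\deg u\ge3$, take $u$ itself. If $\deg u=2$, take its child edge. That edge has size at least $3$, since the parent edge supplies at most $k-1$ neighbours.

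These $n-q$ nodes are distinct. One of them can lie in the star of $v\in J$ only if it is the parent edge of $v$. As $u_0$ has no parent, at most $q-1$ of them lie in these stars. By~\eqref{eq:count},
\[
m\ge2+q(k-1)+(n-q)-(q-1)=n+3+q(k-3)=\mu(n)\ge\mu(l+1-j).\qedhere
\]
\end{proof}

\subsection{Assembly}

\begin{corollary}\label{cor:general}
Let $1\le j\le k<l$ and $k>1$. Let $\V$ have a near unanimity term of arity $N$. If $j=1$ or $N\le\mu(l+1-j)$, then every $(k,l)$-instance over $\V$ is $j$-sensitive.
\end{corollary}

\begin{proof}
Let $a\in R_X$, where $|X|=j$, and let $P$ be a forest. For each $y\in X$, identify all vertices of $P$ labelled $y$ into one root, adding such a root if there are none. Discard the edges consisting of roots, which $a$ satisfies. The result is a pinned forest.

By Lemma~\ref{lem:count}, $a$ extends to a realization whenever all but at most $N-1$ pins are deleted. By Lemma~\ref{lem:pins}, it extends to a realization of the whole pinned forest. This verifies the hypothesis of Theorem~\ref{thm:forest}, so $a$ extends to a solution.
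\end{proof}

Taking $j=k$ proves Theorem~\ref{thm:kl}(1) and the remaining implication of Theorem~\ref{thm:kl}(3). Taking $l=k+1$ proves the remaining parts of Theorem~\ref{thm:j}.

\section{Conclusion}\label{sec:concl}

Consider a finite template with relations of arity at most $k$ and a near unanimity polymorphism of arity $N$. After enforcing $(k,k+1)$-consistency:
\begin{enumerate}
\item every surviving value of a variable extends to a solution, whatever $N$ is;
\item for $2\le j\le k$, every surviving tuple on $j$ variables extends if $N\le2k+2-j$;
\item every partial solution extends if $N\le k+1$~\cite{Bergman,FV}.
\end{enumerate}
The arities $k+2$ for sensitivity and $k+1$ for strict width are thus the values of $2k+2-j$ at $j=k$ and $j=k+1$.

Some questions are left open. For $l\ge2k$ we have found the exact near unanimity arity that guarantees sensitivity, but we have not characterized the varieties whose $(k,l)$-instances are sensitive. By Example~\ref{ex:near}, a different kind of condition is needed. Corollary~\ref{cor:general} is optimal when $j=k$ or $l=k+1$, and we have not determined the optimal arity when $2\le j<k$ and $l>k+1$. Finally, Theorem~\ref{thm:loop} uses idempotency, so we make no claim that Theorems~\ref{thm:kl} and~\ref{thm:j} extend to $\omega$-categorical templates beyond Corollary~\ref{cor:conj}.

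\end{document}
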